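\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{rk}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bg}{\bar g}

\title{Optimal stability of ALE Ricci-flat manifolds under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a linearly stable and integrable ALE Ricci-flat manifold is stable under Ricci flow for perturbations that are small in $L^\infty\cap L^1(\rho^{-n}d\mu)$, where $\rho$ is the radius function. This gives stability in $L^p\cap L^\infty$ for every $p<\infty$, where only $p<n$ was known, and we obtain the sharp rate $t^{-n/2p}$ on the whole manifold. The integral condition is the weakest possible size condition. In particular, stability in $L^\infty$ fails unless the manifold is flat.
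\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a Ricci-flat manifold which is asymptotically locally Euclidean (ALE), that is, asymptotic to a flat cone $\RR^n/\Gamma$. The linearization of the Ricci flow at $g_0$ has no spectral gap. Whether $g_0$ is a stable fixed point therefore depends on how fast the perturbation decays at infinity. The aim of this paper is to find the exact threshold.

As in the work of Deruelle and Kr\"oncke \cite{DK}, we assume that $g_0$ is linearly stable and integrable (see Section \ref{sec-analysis}), and we study the Ricci-DeTurck flow with fixed background $g_0$:
\begin{equation}\label{flow}
\partial_tg=\Phi(g):=-2\Ric(g)+\Li_{V(g)}g,\qquad g(0)=g_0+h_0,
\end{equation}
where $V(g)^k=g^{ij}(\Gamma(g)_{ij}^k-\Gamma(g_0)_{ij}^k)$. Let $\rho\geq1$ be a smooth function equal to the Euclidean radius near infinity, and put
\[
\|h\|_X:=\|h\|_{L^\infty}+\int_M|h|\,\rho^{-n}\,d\mu_{g_0}.
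\]
By H\"older's inequality, $\|h\|_X\leq C(p)\|h\|_{L^p\cap L^\infty}$ for every $p<\infty$. The norm is also finite if $|h|\leq(1+\log\rho)^{-a}$ with $a>1$.

Our main result is the following.

\begin{theo}\label{main}
Let $(M^n,g_0)$ be a non-flat ALE Ricci-flat manifold which is linearly stable and integrable. There are $\delta_0,C>0$ such that, for every continuous $h_0$ with $\|h_0\|_X\leq\delta_0$, the following holds.
\begin{enumerate}[(i)]
\item The flow \eqref{flow} exists for all time and converges in $C^\infty_{loc}$ to an ALE Ricci-flat metric $g_\infty$, and
\[
\sup_{t\geq0}\|g(t)-g_0\|_{L^\infty}+\|\rho^n(g_\infty-g_0)\|_{L^\infty}\leq C\|h_0\|_X.
\]
\item If moreover $h_0\in L^p$ with $1\leq p<\infty$, then for all $q\in[p,\infty]$ with $q>1$,
\[
\|g(t)-g_\infty\|_{L^q(M)}\leq C(p,q)\,(1+t)^{-\frac n2\left(\frac1p-\frac1q\right)}\|h_0\|_{L^p\cap L^\infty},\qquad t\geq0.
\]
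In this case the associated Ricci flow converges as well, without any change of gauge, to a metric isometric to $g_\infty$.
\end{enumerate}
In particular, $g_0$ is dynamically stable in $L^p\cap L^\infty$ for every $p\in(1,\infty)$.
\end{theo}

ALE Calabi-Yau manifolds, and among them all ALE gravitational instantons, satisfy the hypotheses by \cite[Section 2.3]{DK}.

Stability in $L^2\cap L^\infty$ is the main theorem of \cite{DK}. There the decay $t^{-n/4}$ is proved outside a ball of radius $\sqrt t$, and its validity on all of $M$ is left open. Theorem \ref{main} answers this question, with $g_0$ replaced by the limit $g_\infty$. Kr\"oncke and Petersen \cite{KP} reached $1<p<n$ for integrable metrics with a parallel spinor. They use a moving gauge, in which they obtain the uniform rate $t^{-a}$ for every $a<\min\{\frac n{2p},\frac np-1\}$. Stolarski and Waldron \cite{SW} recently proved stability in weighted H\"older spaces of decay order greater than $1$. They recover the range $1<p<n$, with a decay assumption on the kernel of the Lichnerowicz operator in place of the spinor. Thus these results all require decay faster than $\rho^{-1}$, pointwise or on average.

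Euclidean space is stable in $L^\infty$, by a theorem of Koch and Lamm \cite{KL}. It is natural to expect the same of $g_0$. This turns out to be false, and the norm $\|\cdot\|_X$ is optimal.

\begin{theo}\label{sharp}
Let $(M^n,g_0)$ be as in Theorem \ref{main}. There is $c>0$ with the following properties.
\begin{enumerate}[(i)]
\item Let $\phi\geq0$ be bounded and continuous, with $\int_M\phi\,\rho^{-n}d\mu_{g_0}=\infty$. Then there is $h_0\in C_0^\infty$ with $|h_0|\leq\phi$ whose flow converges to a metric $g_\infty$ with $\|g_\infty-g_0\|_{L^\infty}\geq c$.
\item For all large $\ell$ there is $h_\ell\in C^\infty_0$, with $\rho^j|\nabla^jh_\ell|\leq C_j/\ell$ for all $j\geq0$, whose flow exists for all time and satisfies
\[
\sup_M|\Rm(g(t))|\geq(1+c)\sup_M|\Rm(g_0)|,\qquad t\geq e^{3\ell}.
\]
\end{enumerate}
\end{theo}

Hence, for bounded continuous $\phi\geq 0$, the perturbations $|h_0|\leq\delta\phi$ with $\delta$ small yield flows that stay close to $g_0$ if and only if $\int\phi\,\rho^{-n}<\infty$. Part (ii) shows that the instability is not caused by the gauge. The time scale in (ii) has the right order: Proposition \ref{apriori} gives $\|g(t)-g_0\|_{L^\infty}\leq C\|h_0\|_{L^\infty}\log(2+t)$ as long as the right hand side is small.

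\begin{rk}
We do not remove the integrability assumption, which is also made in \cite{DK,KP,SW}.
\end{rk}

The main difficulty is to control the motion of the flow along the moduli space of Ricci-flat metrics. In \cite{KP} its speed is bounded by the square of the perturbation, which is of size $t^{-n/p}$, and this forces $p<n$. However, in the region $1\ll\rho\ll\sqrt t$ the perturbation is to leading order a constant matrix, which only reflects a linear change of coordinates. We therefore enlarge the moduli space by stationary solutions that do not decay at infinity. The next term grows linearly and is handled by a cancellation. The outcome is Proposition \ref{key}: the speed of the flow is essentially $t^{-1}$ times the size of the perturbation at distance $\sqrt t$. That size is controlled by a scalar heat kernel.

Several ideas come from earlier work. The subtraction of a moving Ricci-flat metric is used by \v Se\v sum \cite{Ses} and in \cite{DK,KP}. Estimating $\partial_tg$ directly, through its almost orthogonality to the kernel, is the method of \cite{SW}. Scalar subsolutions built from $|g-g_0|$ appear in \cite{SSS}. Lemma \ref{parabolic} follows the blow-up scheme of Brendle and Kapouleas \cite{BK}. That ambient curvature makes an ALE bubble drift is the mechanism behind the gluing constructions of \cite{BK} and of Deruelle and Ozuch \cite{DO2}, and it is also what lies behind Theorem \ref{sharp}. For a different approach to stability, based on \L ojasiewicz inequalities, see \cite{HM} in the closed case and \cite{DO1} in the ALE case.

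The paper is organized as follows. Section \ref{sec-ale} constructs the enlarged moduli space and proves the linear estimates. Section \ref{sec-flow} contains Proposition \ref{key} and the proof of Theorem \ref{main}(i). Part (ii) is proved in Section \ref{sec-decay}. In Section \ref{sec-sharp} we compute the limit $g_\infty$ to first order and deduce Theorem \ref{sharp}.

\section{ALE spaces}\label{sec-ale}

\subsection{Analysis on ALE spaces}\label{sec-analysis}

\begin{defn}
A complete manifold $(M^n,g_0)$ is \textbf{ALE} of order $\tau>0$ if the complement of a compact set is identified with the complement of a ball in $\RR^n/\Gamma$, for a finite group $\Gamma\subset SO(n)$ acting freely on $\mathbb S^{n-1}$, in such a way that $\partial^j(g_0-g_e)=O(|x|^{-\tau-j})$ for all $j\geq0$. Here $g_e$ is the Euclidean metric.
\end{defn}

From now on $g_0$ is ALE, Ricci-flat and not flat. Then $n\geq4$, and $\Gamma$ is nontrivial by the Bishop-Gromov theorem. In particular,
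\begin{equation}\label{novector}
\text{no nonzero vector of $\RR^n$ is $\Gamma$-invariant.}
\end{equation}
By \cite{BKN} we may take $\tau=n-1$, so that $\Rm:=\Rm(g_0)=O(\rho^{-n-1})$. Tensors on the end are identified with $\Gamma$-invariant tensors on a subset of $\RR^n$. Norms, derivatives and integrals refer to $g_0$ unless indicated, and $(w,w')=\int_M\langle w,w'\rangle\,d\mu$.

We write $B_r=\{\rho\leq r\}$ and $\chi_r=\chi(\rho/r)$, where $\chi$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. We also fix a cutoff function $\eta$, supported in the end and equal to $1$ near infinity. The notation $w=O'(\phi)$ means that $\rho^j|\nabla^jw|\leq C\phi$ for all $j$ up to some large order. Only finitely many derivatives are ever needed, and this order may drop by a bounded amount from one step to the next. Let $C^j_\gamma$ be the weighted H\"older space of class $C^{j,1/2}$ and growth $\rho^\gamma$. Its norm is $\|\cdot\|_{j,\gamma}$, and the same norm over $B_r$ is $\|\cdot\|_{j,\gamma;r}$.

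For a Ricci-flat metric $g$ let $L_g=\Delta_g+2\Rm(g)\ast$ be the Lichnerowicz operator. Then $L:=L_{g_0}$ is the linearization of $\Phi$ at $g_0$. We use three standard facts; see \cite{Bar,LM,Mar}.
\begin{enumerate}
\item[(A1)] For $\gamma\notin\mathbb Z$, the operator $L$ and the connection Laplacian on any tensor bundle are Fredholm from $C^{j+2}_\gamma$ to $C^j_{\gamma-2}$. The connection Laplacian is an isomorphism if $2-n<\gamma<0$.
\item[(A2)] If $\gamma\notin\mathbb Z$ and $|f|\leq|y|^{\gamma-2}$ on $\RR^n\setminus\{0\}$, then $\Delta_ew=f$ has a solution with $|w|\leq C(\gamma)|y|^\gamma$.
\item[(A3)] The interior Schauder estimates hold in scale invariant form on balls $B(x,c\rho(x))$ and on the corresponding parabolic cylinders.
\end{enumerate}

Let $e_1,\dots,e_m$ be an orthonormal basis of $\ker_{L^2}L$, and put $\Pi w=\sum_i(w,e_i)e_i$.

\begin{defn}
The metric $g_0$ is \textbf{linearly stable} if $L\leq0$ on $L^2$. It is \textbf{integrable} if there is a family of Ricci-flat metrics $g_\lambda$ through $g_0$, defined for small $\lambda\in\ker_{L^2}L$, such that $V(g_\lambda)=0$, the map $\lambda\mapsto g_\lambda-g_0$ is smooth into $C^l_{-3/2}$ for a large $l$, and $g_\lambda=g_0+\lambda+O(|\lambda|^2)$.
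\end{defn}

Integrability in the sense of \cite{DK} implies integrability in this sense. Indeed, by \cite[Section 2.2]{DK} the nearby gauged Ricci-flat metrics then form an analytic submanifold, tangent to $\ker_{L^2}L$, of a weighted Sobolev space of arbitrarily high order and of weight at most $-n/2$. Both properties are assumed from now on.

By \cite[Lemma 2.1]{Shi},
\begin{equation}\label{Phi}
\Phi(g)=g^{ab}\nabla^2_{ab}g+P(g)(\nabla g,\nabla g)+Q(g)\ast\Rm,
\end{equation}
where $P(g)$ and $Q(g)$ are universal expressions in $g$, $g^{-1}$ and $g_0$.

\subsection{Bounded stationary solutions}

Let $\mathcal A$ be the space of $\Gamma$-invariant symmetric $n\times n$ matrices, viewed as constant tensors on the end.

\begin{prop}\label{family}
For small $\theta=(\lambda,A)\in\ker_{L^2}L\times\mathcal A$ there are Ricci-flat metrics $\bg_\theta$ with $V(\bg_\theta)=0$ and $\bg_{(\lambda,0)}=g_\lambda$, such that $\theta\mapsto\bg_\theta-g_0-\eta A$ is of class $C^2$ into $C^l_{-3/2}$, with $l$ large.
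\end{prop}

\begin{proof}
Let $\varphi_A$ be the time one map of the vector field $\frac\eta2\log(1+A)x$. Near infinity $\varphi_A(x)=(1+A)^{1/2}x$. So $\tilde g_\theta=\varphi_A^*g_\lambda$ has all the required properties except for the gauge condition.

For a vector field $Y$, consider the tension field of the map $\exp Y:(M,\tilde g_\theta)\to(M,g_0)$, parallel transported back to the base point. This defines a $C^2$ map of $(\theta,Y)$, with $Y$ small in $C^{l}_{-1/2}$ and values in $C^{l-2}_{-5/2}$. It vanishes when $A=0$ and $Y=0$. Its derivative in $Y$ at the origin is $\Delta$, which is invertible by (A1). The implicit function theorem gives $Y_\theta$ such that $\exp Y_\theta$ is harmonic, and this map is a diffeomorphism because it is $C^1$-close to the identity. Put $\bg_\theta=(\exp Y_\theta)_*\tilde g_\theta$. Then the identity $(M,\bg_\theta)\to(M,g_0)$ is harmonic, which means that $V(\bg_\theta)=0$. The compositions cost only finitely many derivatives.
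\end{proof}

In the coordinates $y=(1+A)^{1/2}x$ we have $\bg_\theta=g_e+O'(|y|^{-3/2})$, uniformly in $\theta$. Also $\nabla\bg_\theta=O'(|\theta|\rho^{-5/2})$. Let $L_\theta$ be the linearization of $\Phi$ at $\bg_\theta$, and $L_\theta^*$ its formal adjoint for $g_0$.

The decay rate in the next lemma is known in closely related forms \cite{KP2,KS}. We include a proof because we need uniform constants.

\begin{lemma}\label{decay}
Let $w=O(|y|^{-1/2})$ be a $\Gamma$-invariant symmetric $2$-tensor outside a ball of $\RR^n$, such that
\[
\Delta_ew=\sum_{j\leq2}a_j\ast\partial^jw,\qquad \dv_ew-\tfrac12d\tr_ew=\sum_{j\leq1}b_j\ast\partial^jw,
\]
with $a_j=O'(|y|^{j-7/2})$ and $b_j=O'(|y|^{j-5/2})$. Then near infinity $w=w_\infty+O'(|y|^{-n-1/2})$, where $w_\infty$ is harmonic and homogeneous of degree $-n$. The bounds for both terms are linear in $\sup|y|^{1/2}|w|$, and otherwise depend only on the ball and on the bounds for the coefficients.
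\end{lemma}

\begin{proof}
Suppose that $w=O(|y|^{-b})$ for a half-integer $b\in(0,n)$. By (A3), $\Delta_ew=O'(|y|^{-b-7/2})$. By (A2) and the expansion of harmonic functions, $w=H+O'(|y|^{-b-1})$, where $H$ is harmonic and homogeneous of degree $-b-\frac12$. The tensor $\tilde H=H-\frac12(\tr_eH)g_e$ determines $H$. It is $\Gamma$-invariant, and it is divergence free by the second equation. By induction on $b$, it suffices to show that $\tilde H=0$ in the degrees $2-n$ and $1-n$.

If $\tilde H_{ij}=S_{ij}|y|^{2-n}$, the divergence condition reads $S_{ij}y^i=0$, so $S=0$. If $\tilde H_{ij}=S_{ijk}y^k|y|^{-n}$, it reads $S_{iji}|y|^2=nS_{ijk}y^iy^k$. The vector $S_{iji}$ vanishes by \eqref{novector}. Hence $S_{ijk}$ is skew in $i,k$ and symmetric in $i,j$, and so $S=0$.
\end{proof}

\begin{lemma}\label{kernel}
\begin{enumerate}[(i)]
\item A solution of $Lw=0$ with $w=O(\rho^{-1/2})$ is traceless, divergence free and $O'(\rho^{-n})$. In particular this holds for $w\in\ker_{L^2}L$.
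\item The space $\KK$ of solutions of $Lw=0$ with $w=O(\rho^{3/4})$ is the isomorphic image of the differential of $\theta\mapsto\bg_\theta$ at $0$.
\item $g_\lambda-g_0=\eta w_\lambda+O'(|\lambda|\rho^{-n-1/2})$, where $w_\lambda=O(|\lambda||x|^{-n})$ is harmonic for $g_e$ and homogeneous of degree $-n$.
\item For small $\theta$ there are symmetric $2$-tensors $e_1^\theta,\dots,e_m^\theta$ such that
\[
L_\theta^*e_i^\theta=0,\qquad e_i^\theta-e_i=O'(\varsigma(\theta)\rho^{-n}),\qquad|\dv e_i^\theta|\leq\varsigma(\theta)\rho^{-n-2},
\]
where $\varsigma(\theta)\to0$ as $\theta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace and the divergence of $w$ are harmonic and decay, so they vanish by the maximum principle. Now apply Lemma \ref{decay}. An $L^2$ solution is $O(\rho^{-n/2})$ by (A3).

(ii) If $w\in\KK$, then $\Delta_ew=O(\rho^{-5/2})$ on the end. By (A2), $w=A+O(\rho^{-1/2})$ with $A\in\mathcal A$. Subtract the derivative of $\bg_\theta$ in the direction $A$ and use (i). Injectivity is clear.

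(iii) The equations $\Phi(g_\lambda)-\Phi(g_0)=0$ and $V(g_\lambda)=0$ form a system for $g_\lambda-g_0$ of the type in Lemma \ref{decay}.

(iv) Write $\bg=\bg_\theta$. The tensor $w=\partial_{\lambda_i}\bg\in C^l_{-3/2}$ solves the linearized Ricci-flat equation at $\bg$. By (A1) and the smallness of $\theta$, we can solve $\Delta_{\bg}Y=\dv_{\bg}w-\frac12d\tr_{\bg}w$ with $Y\in C^{l+1}_{-1/2}$. Then $\bar e_i=w-\Li_Y\bg$ is in Bianchi gauge, so $L_{\bg}\bar e_i=0$. As in (i), it is traceless and divergence free for $\bg$. It depends continuously on $\theta$ in $C^l_{-3/2}$ and equals $e_i$ at $\theta=0$.

By Lemma \ref{decay} in the coordinates $y$, the tensor $\bar e_i$ is a homogeneous term of degree $-n$ plus $O'(\rho^{-n-1/2})$, uniformly in $\theta$. Evaluation on a large sphere shows that the homogeneous term is continuous in $\theta$. Hence $\rho^n(\bar e_i-e_i)\to0$ uniformly as $\theta\to0$, and by interpolation so do its scale invariant derivatives.

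Define $e_i^\theta$ by $\langle\cdot,e_i^\theta\rangle\,d\mu=\langle\cdot,\bar e_i\rangle_{\bg}\,d\mu_{\bg}$. Then $(\Li_W\bg,e_i^\theta)=0$ for all compactly supported $W$, which gives $\dv e_i^\theta=\nabla\bg\ast e_i^\theta=O(|\theta|\rho^{-n-5/2})$. For compactly supported $w'$, the difference $L_\theta w'-L_{\bg}w'$ is such a Lie derivative $\Li_W\bg$. Thus $(L_\theta w',e_i^\theta)=0$.
\end{proof}

The function $\rho^{-n}$ just fails to be integrable. The next lemma removes the resulting logarithms. Put
\[
[F]_r:=\sup_{B_{2r}}|F|+\int_{B_{2r}}|\nabla F|\,\rho^{1-n}\,d\mu .
\]

\begin{lemma}\label{cancel}
Let $F$ and $T$ be symmetric $2$-tensors, with $|T|\leq\rho^{-n}$ and $|\dv T|\leq\rho^{-n-2}$. Then $|(F,\chi_rT)|\leq C[F]_r$ for all $r\geq1$.
\end{lemma}

\begin{proof}
The vector field $\xi=\eta\,x^i\partial_i$ satisfies $|\xi|\leq C\rho$ and $\nabla\xi=\Id+O(\rho^{-1})$. Therefore
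\[
\nabla_i\big(\chi_rT^{ij}F_{jk}\xi^k\big)=\chi_r\langle F,T\rangle+O\big(\rho^{-n-1}|F|+\rho^{1-n}|\nabla F|+\rho^{1-n}|\nabla\chi_r||F|\big).
\]
Integrate over $B_{2r}$.
\end{proof}

\subsection{Linear estimates}

Fix a large $r_0$ and a cutoff function $\chi_*\geq0$, supported in $B_{r_0}$, such that $(\kappa,\chi_*\kappa)>0$ for all nonzero $\kappa\in\KK$. We write $w\perp\chi_*\KK$ if $(w,\chi_*\kappa)=0$ for all $\kappa\in\KK$.

\begin{lemma}\label{elliptic}
Let $\theta$ be small and $r\geq r_0$. Let $w\perp\chi_*\KK$ be defined on $B_{2r}$, and put $b=\sup_{B_{2r}\setminus B_{r/2}}|w|$. The following estimates hold with $C$ independent of $r$ and $\theta$.
\begin{enumerate}[(i)]
\item For $\gamma\in\{\frac12,\frac34\}$, we have $\|w\|_{2,\gamma;r}\leq C\big(\|L_\theta w\|_{0,\gamma-2;2r}+r^{-\gamma}b\big)$.
\item If $b+r^{3/2}\|L_\theta w\|_{0,-1/2;2r}\leq1$, then $\|w\|_{2,1;r}\leq C/r$, and on $B_{r/2}$
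\[
|\nabla^2w|\leq Cr^{-1}\big(\rho^{-3/2}+r^{-1/2}\rho^{-1/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (A1) and Lemma \ref{kernel}(ii), $\|w'\|_{2,\gamma}\leq C\|Lw'\|_{0,\gamma-2}$ whenever $w'\in C^2_\gamma$ and $w'\perp\chi_*\KK$. The same holds for $L_\theta$, since $L_\theta-L$ has norm $O(|\theta|)$. Take $w'=\chi_rw$ and estimate the commutator by (A3).

(ii) Put $\beta=\|w\|_{2,1;r}$. In the coordinates $y$, regard $\eta w$ as a tensor on the ball $\{|y|\leq9r/10\}\subset\RR^n$ which vanishes near the origin. It satisfies
\[
|\Delta_e(\eta w)|\leq C\beta|y|^{-3/2}+Cr^{-3/2}|y|^{-1/2},
\]
together with the corresponding H\"older bound. By (A2), $\eta w=H+O(\beta|y|^{1/2}+(|y|/r)^{3/2})$, where $H$ is harmonic on the ball and $H(0)=0$. On the boundary, $|H|\leq C(1+\beta r^{1/2})$. Hence the linear part $H_1$ of $H$ has slope at most $C(r^{-1}+\beta r^{-1/2})$, and
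\begin{equation}\label{affine}
|\eta w-H_1|\leq C\beta|y|^{1/2}+C(|y|/r)^{3/2}.
\end{equation}
In particular $|w|\leq C\beta\rho^{1/2}+C\rho/r$ on $B_{2r}$.

Let $r_1$ be a large constant. If $r\leq r_1$, then $\beta\leq C(r_1)/r$ by (i). Otherwise we apply (i) on $B_{2r_1}$ with $\gamma=3/4$, and obtain $|w|/\rho\leq C\beta r_1^{-1/4}+C(r_1)/r$ on $B_{r_1}$. The same bound holds on $B_{2r}\setminus B_{r_1}$ by the previous paragraph. By (A3),
\[
\beta\leq C\sup_{B_{2r}}|w|/\rho+C/r\leq C\beta r_1^{-1/4}+C(r_1)/r .
\]
For $r_1$ large this gives $\beta\leq C/r$. The bound on $\nabla^2w$ now follows from \eqref{affine} and the Schauder estimate for $\eta w-H_1$.
\end{proof}

Linear stability is used only in the next lemma.

\begin{lemma}\label{parabolic}
Every smooth $w$ with compact support in $M\times(-\infty,t]$ satisfies
\[
\sup\rho^{3/2}|w|\leq C\Big(\sup\rho^{7/2}|(\partial_s-L)w|+\sup_{s\leq t}|\Pi w(s)|\Big).
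\]
\end{lemma}

\begin{proof}
Let $f=(\partial_s-L)w$. By Kato's inequality, $(\partial_s-\Delta-C|\Rm|)|w|\leq|f|$. Since $n\geq4$, we have $-(\Delta+C|\Rm|)\rho^{-3/2}\geq\frac14\rho^{-7/2}$ outside some $B_{r_1}$. The maximum principle gives
\[
\sup\rho^{3/2}|w|\leq C\Big(\sup\rho^{7/2}|f|+\sup_{B_{r_1}\times(-\infty,t]}|w|\Big).
\]
If the lemma fails, there are $w_i$ with $\sup\rho^{3/2}|w_i|=1$ for which the right hand side in the statement tends to $0$. After a translation in time, $\sup_{B_{r_1}}|w_i(0)|\geq c>0$. By local parabolic estimates, a subsequence converges to a solution $w\neq0$ of $\partial_sw=Lw$ on $M\times(-\infty,0]$ with $|w|\leq\rho^{-3/2}$. By dominated convergence, $\Pi w=0$.

By (A3), $\partial_s^jw=O'(\rho^{-3/2-2j})$. So $w_n:=\partial_s^nw$ is bounded in $L^2$, and $w_n(s)=e^{(s-s')L}w_n(s')$ for $s'<s$. As $L\leq0$, the spectral theorem gives $\|Lw_n(s)\|_{L^2}\leq C/(s-s')$. Letting $s'\to-\infty$ shows that $\partial_s^{n+1}w=0$. Being bounded and polynomial in $s$, the tensor $w$ is independent of $s$. Lemma \ref{kernel}(i) then gives $w=\Pi w=0$, a contradiction.
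\end{proof}

\section{Ricci flow}\label{sec-flow}

\subsection{Short-time and Gaussian estimates}

Write $h(t)=g(t)-g_0$. We recall the standard theory from \cite{Sim} and \cite[Section 3.2]{DK}. If $h_0$ is continuous and $\|h_0\|_{L^\infty}$ is small, then \eqref{flow} has a solution on $[0,1]$ which is continuous, is smooth for $t>0$, and satisfies $\|h(t)\|_{L^\infty}\leq C\|h_0\|_{L^\infty}$. It is unique in this class, and it can be continued as long as $\|h(t)\|_{L^\infty}$ stays below a fixed small constant. During this time the local derivative estimates give, after rescaling,
\begin{equation}\label{shi}
|\nabla^jh(t)|\leq C_j\min\{\rho,\sqrt t\}^{-j}\sup_{s\leq t}\|h(s)\|_{L^\infty}.
\end{equation}

Let $D_t=\nabla_a(g(t)^{ab}\nabla_b\,\cdot\,)$. By \eqref{Phi},
\begin{equation}\label{h-eq}
|(\partial_t-D_t)h|\leq C|\nabla h|^2+C\rho^{-n-1}|h|.
\end{equation}
On functions, $D_t$ is uniformly elliptic and in divergence form, and $g_0$ has nonnegative Ricci curvature and Euclidean volume growth. By \cite{SC,St}, there is $C_0$ such that the evolution operator of $\partial_t-D_t$ from time $s$ to time $t$ is dominated by $C_0\HH_{t-s}$, where
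\[
\HH_\tau\phi(x)=\tau^{-n/2}\int_Me^{-d(x,x')^2/C_0\tau}\phi(x')\,d\mu(x').
\]
We shall use the elementary bounds
\begin{equation}\label{H}
\int_0^\infty\HH_\tau\rho^{-n-1}\,d\tau\leq C\rho^{2-n},\qquad\|\HH_\tau\phi\|_{L^q}\leq C(1+\tau)^{-\frac n2(\frac1p-\frac1q)}\|\phi\|_{L^p\cap L^\infty}\quad(p\leq q).
\end{equation}

\begin{lemma}\label{gauss}
Let $w$ be a tensor, continuous for $t\geq0$ and smooth for $t>0$, such that
\[
|(\partial_t-D_t)w|\leq C_1|\nabla w|^2+m(t)\rho^{-n-1},\qquad|w|\leq(4C_1)^{-1}.
\]
Then
\[
|w(t)|\leq C\HH_t|w(0)|+C\int_0^tm(s)\,\HH_{t-s}\rho^{-n-1}\,ds .
\]
\end{lemma}

\begin{proof}
Let $f=(\partial_t-D_t)w$ and $a>0$. Then $(\partial_t-D_t)(|w|^2+a)^{1/2}\leq|f|$ and $(\partial_t-D_t)|w|^2\leq2|w||f|-|\nabla w|^2$. Hence
\[
(\partial_t-D_t)\big((|w|^2+a)^{1/2}+2C_1|w|^2\big)\leq2|f|-2C_1|\nabla w|^2\leq2m(t)\rho^{-n-1}.
\]
Apply the comparison principle for bounded subsolutions and let $a\to0$.
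\end{proof}

\subsection{The flow inside the parabolic region}

Suppose that $\|h(t)\|_{L^\infty}$ is small. By Lemma \ref{kernel}(ii) and the implicit function theorem, there is a unique small $\theta(t)=(\lambda(t),A(t))$ such that
\[
k(t):=g(t)-\bg_{\theta(t)}\perp\chi_*\KK .
\]
The parameter $\theta$ is a $C^2$ function of the finitely many integrals $(h,\chi_*\kappa)$. Put $u=\partial_tg$ and $v=\partial_t^2g$. With $R=\sqrt t$, define
\[
Z(t)=\sup_{B_R}\Big(\frac R\rho|k(t)|+R^2|u(t)|+R^{5/2}\rho^{3/2}|v(t)|\Big),\qquad Z_*(t)=\sup_{[t/2,t]}Z .
\]
A dot denotes a time derivative, and $\Phi'_g,\Phi''_g$ are the derivatives of $\Phi$ at $g$. We write $N_\theta(w)=\Phi(\bg_\theta+w)-L_\theta w$.

\begin{lemma}\label{inner}
Suppose that $t$ is large, that $\sup_{s\leq t}\|h(s)\|_{L^\infty}$ is small, and that $Z_*=Z_*(t)\leq1$. Then the following holds at all times in $[3t/4,t]$. On $B_{R/2}$,
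\begin{equation}\label{in1}
k=O'(Z_*\rho/R),\qquad u=O'(Z_*R^{-2}),\qquad v=O'(Z_*R^{-5/2}\rho^{-3/2}).
\end{equation}
Moreover,
\begin{equation}\label{in2}
|\dot\theta|\leq CZ_*R^{-2},\qquad\|\dot k\|_{2,1/2;R/4}\leq CZ_*R^{-5/2},
\end{equation}
and for $r_0\leq r\leq R/16$,
\begin{equation}\label{in3}
[u]_r\leq CZ_*R^{-2},\qquad\big|(u,\chi_re_i^\theta)-(k,L_\theta^*(\chi_re_i^\theta))\big|\leq CZ_*^2R^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{uv}
\Phi(\bg_\theta+k)-\Phi(\bg_\theta)=u,\qquad v=\partial_tu=\Phi'_gu,\qquad\partial_tv=\Phi'_gv+\Phi''_g(u,u).
\end{equation}
By \eqref{Phi} and \eqref{shi}, these are linear equations for $k$, $u$ and $v$, with scalar principal part and scale invariant bounds on the coefficients. Applying (A3) first to $u$ and then to $k$ and $v$ gives \eqref{in1}. Here we use that $\Phi''_g(u,u)=O'(Z_*^2R^{-4}\rho^{-2})$.

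The bound on $\dot\theta$ follows from the bound on $u$ in $B_{r_0}$. The tensor $\dot k=u-\dot\theta\cdot\partial_\theta\bg_\theta$ is therefore $O(Z_*R^{-2})$ on $B_{R/2}$, and it is orthogonal to $\chi_*\KK$. As $L_\theta\partial_\theta\bg_\theta=0$, we have $L_\theta\dot k=v-(\Phi'_g-L_\theta)u$. By \eqref{in1},
\begin{equation}\label{pert}
(\Phi'_g-L_\theta)u=O'(Z_*^2R^{-3}\rho^{-1}).
\end{equation}
So $L_\theta\dot k=O'(Z_*R^{-5/2}\rho^{-3/2})$, and Lemma \ref{elliptic}(i) gives \eqref{in2}. Since $\nabla\partial_\theta\bg_\theta=O(\rho^{-5/2})$, the bound on $[u]_r$ follows.

Next, $N_\theta(k)=O'(Z_*^2R^{-2})$, so that
\begin{equation}\label{k-eq}
L_\theta k=u-N_\theta(k)=O'(Z_*R^{-2})\quad\text{on }B_{R/2}.
\end{equation}
Lemma \ref{elliptic}(ii), with radius $R/4$, gives
\[
|\nabla^2k|\leq CZ_*R^{-1}\big(\rho^{-3/2}+R^{-1/2}\rho^{-1/2}\big)\quad\text{on }B_{R/8}.
\]
By \eqref{Phi}, $N_\theta(k)=F+F'$, where $F=P(g)(\nabla k,\nabla k)$ and
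\[
|F'|\leq C|k||\nabla^2k|+C\rho^{-7/2}|k|\big(|k|+\rho|\nabla k|\big)\leq CZ_*^2R^{-2}\big(\rho^{-1/2}+(\rho/R)^{1/2}\big).
\]
Thus $\int_{B_{2r}}|F'|\rho^{-n}\,d\mu\leq CZ_*^2R^{-2}$. Also $|\nabla F|\leq C|\nabla k||\nabla^2k|+C(\rho^{-5/2}+R^{-1})|\nabla k|^2$, whence $[F]_r\leq CZ_*^2R^{-2}$. Lemma \ref{cancel} now gives $|(N_\theta(k),\chi_re_i^\theta)|\leq CZ_*^2R^{-2}$, which is the last claim.
\end{proof}

We come to the central estimate. Given a fixed metric $\hat g=g_{\hat\lambda}$, put
\[
E(t)=\sup_{B_{2R}\times[t/2,t]}\frac\rho R\,|g-\hat g|,\qquad R=\sqrt t .
\]
The weight $\rho/R$ discounts the values of $g-\hat g$ in the region $\rho\ll R$.

\begin{prop}\label{key}
There are $\epsilon,T_0,C>0$ such that, if $t\geq T_0$ and the three quantities $\sup_{s\leq t}\|h(s)\|_{L^\infty}$, $Z_*(t)$ and $|\hat\lambda|$ are at most $\epsilon$, then
\[
Z(t)\leq2^{-n-2}Z_*(t)+CE(t).
\]
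\end{prop}

\begin{proof}
Let $\mu\in(0,1/16)$ be a small constant and $r=\mu R$. We take $\epsilon$ small and $T_0$ large in terms of $\mu$. Constants written $C$ do not depend on $\mu$. It suffices to prove that $Z(t)\leq C\mu^{1/2}Z_*+C_\mu E$, and then to fix $\mu$.

The difference $g-\hat g$ solves a homogeneous linear parabolic equation. By (A3),
\begin{equation}\label{outer}
\rho^{2j}\partial_t^j(g-\hat g)=O'(ER/\rho)\quad\text{on }B_R\times[3t/4,t],\qquad j=0,1,2.
\end{equation}
Hence the terms of $Z(t)$ involving $u$ and $v$ are at most $C_\mu E$ on $\{\rho\geq r\}$.

\smallskip
\emph{Step 1: the term $k$.} Let $\hat\theta=(\hat\lambda,0)$. Then $|\theta-\hat\theta|\leq C\sup_{B_{r_0}}|g-\hat g|\leq CER$. So Proposition \ref{family} and \eqref{outer} give
\[
k+\eta A=O(ER/\rho)\quad\text{on }B_R .
\]
At a point where $\rho=\mu^3R$ we have $|k|\leq\mu^3Z_*$, and therefore $|A|\leq C\mu^3Z_*+C_\mu E$. It follows that
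\begin{equation}\label{k-out}
|k|\leq C\mu^3Z_*+C_\mu E\quad\text{on }B_R\setminus B_{r/2}.
\end{equation}
By \eqref{k-eq}, $r^{3/2}\|L_\theta k\|_{0,-1/2;2r}\leq C\mu^2Z_*$. Lemma \ref{elliptic}(ii) gives $|k|\leq(C\mu^2Z_*+C_\mu E)\rho/r$ on $B_r$. Together with \eqref{k-out}, this yields
\[
R\rho^{-1}|k|\leq C\mu Z_*+C_\mu E\quad\text{on }B_R .
\]

\emph{Step 2: the term $u$.} Write
\begin{equation}\label{u-split}
u=\dot k+\dot\lambda\cdot\partial_\lambda\bg_\theta+\dot A\cdot\partial_A\bg_\theta=\dot k+\eta\dot A+O(|\dot\theta|\rho^{-3/2}).
\end{equation}
Evaluate this at a point where $\rho=r$. By \eqref{in2} and \eqref{outer}, for $T_0$ large,
\[
R^2|\dot A|\leq C\mu^{1/2}Z_*+C_\mu E .
\]
To bound $\dot\lambda$, we pair \eqref{u-split} with $\chi_re_i^\theta$. Since $L_\theta^*e_i^\theta=0$, the tensor $L_\theta^*(\chi_re_i^\theta)$ is $O(r^{-n-2})$ and is supported in $\{r\leq\rho\leq2r\}$. So \eqref{in3} and \eqref{k-out} give
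\[
R^2|(u,\chi_re_i^\theta)|\leq C\mu Z_*+C_\mu E+CZ_*^2 .
\]
By \eqref{in2}, $R^2|(\dot k,\chi_re_i^\theta)|\leq C\mu^{1/2}Z_*$. By Lemma \ref{cancel}, $|(\dot A\cdot\partial_A\bg_\theta,\chi_re_i^\theta)|\leq C|\dot A|$. Finally, the matrix $(\partial_{\lambda_j}\bg_\theta,\chi_re_i^\theta)$ is close to the identity, because $\theta$ is small and $r$ is large. Hence $R^2|\dot\lambda|\leq C\mu^{1/2}Z_*+C_\mu E$. By \eqref{u-split} and \eqref{in2}, the same bound holds for $R^2|u|$ on $B_r$.

\smallskip
\emph{Step 3: the term $v$.} Let $\zeta(s)$ vanish for $s\leq3t/4$, with $\zeta(t)=1$, $0\leq\zeta\leq1$ and $|\dot\zeta|\leq C/t$. Put $w=\zeta\chi_rv$. By \eqref{uv},
\[
(\partial_s-L)w=\zeta\chi_r\big((\Phi'_g-L)v+\Phi''_g(u,u)\big)+\dot\zeta\chi_rv-\zeta[L,\chi_r]v .
\]
Using \eqref{shi}, \eqref{in1} and \eqref{outer}, we get
\[
R^{5/2}\rho^{7/2}|(\partial_s-L)w|\leq C(\epsilon+Z_*+\mu^2)Z_*+C_\mu E .
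\]
Since $v=\Phi'_gu$,
\[
(v,\chi_re_i)=(v,\chi_r(e_i-e_i^\theta))+(u,L_\theta^*(\chi_re_i^\theta))+((\Phi'_g-L_\theta)u,\chi_re_i^\theta).
\]
By Lemma \ref{kernel}(iv), \eqref{in1} and \eqref{pert}, this gives
\[
R^{5/2}|\Pi w|\leq C\big(\varsigma(\theta)+\mu^{-2}R^{-3/2}+R^{-1/2}\big)Z_*\leq C\mu Z_*
\]
for $\epsilon$ small and $T_0$ large. Lemma \ref{parabolic} now shows that $R^{5/2}\rho^{3/2}|v(t)|\leq C\mu Z_*+C_\mu E$ on $B_r$.
\end{proof}

Let $z_j$ and $E_j$ be the suprema of $Z$ and $E$ over $[2^j,2^{j+1}]$. Wherever Proposition \ref{key} applies, $z_j\leq2^{-n-2}(z_j+z_{j-1})+CE_j$, and hence
\begin{equation}\label{rec}
z_j\leq2^{-n-1}z_{j-1}+CE_j .
\end{equation}

\subsection{Existence for all time and convergence}

We measure the initial perturbation at scale $R\geq1$ by
\[
\omega(R)=\int_M\frac{R\,|h_0|}{(R+\rho)^{n+1}}\,d\mu,\qquad\text{and we put}\qquad\delta_T=\|h_0\|_{L^\infty}+\int_1^{\sqrt T}\omega(R)\frac{dR}R .
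\]
The function $\omega$ changes by a bounded factor when $R$ is doubled, and $\omega\leq C\|h_0\|_{L^\infty}$. By this bound and by Fubini's theorem,
\[
\delta_T\leq C\|h_0\|_{L^\infty}\log(2+T),\qquad\delta_\infty\leq C\|h_0\|_X .
\]

\begin{prop}\label{apriori}
There are $\delta_1,C>0$ such that, if $T\in[1,\infty]$ and $\delta_T\leq\delta_1$, then the flow exists on $[0,T)$ and
\[
\sup_{t<T}\|h(t)\|_{L^\infty}+\sum_{T_0/2\leq2^j<T}z_j\leq C\delta_T .
\]
Here the suprema $z_j$ are restricted to $t<T$, and $T_0$ is taken to be a power of $2$.
\end{prop}

\begin{proof}
Let $T_1\geq T_0$ be a large power of $2$, to be fixed below. If $\delta_1$ is small in terms of $T_1$, the short-time estimates show that the flow exists on $[0,2T_1]$, and that $\|h\|_{L^\infty}$ and $Z$ are at most $C(T_1)\delta_T$ there. (The function $Z$ is only considered for $t\geq T_0/2$.) So we may assume $T>2T_1$. Let $T'\leq T$ be maximal such that both quantities are at most $\epsilon$ before $T'$. Put $\mathfrak m=\sup_{t<T'}\|h(t)\|_{L^\infty}$.

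By \eqref{h-eq}, Lemma \ref{gauss} and \eqref{H},
\begin{equation}\label{h-gauss}
|h(t)|\leq C\HH_t|h_0|+C\mathfrak m\rho^{2-n}.
\end{equation}
On $B_{2R}\times[R^2/2,R^2]$ the first term is at most $C\omega(R)$. With $\hat g=g_0$ we therefore have $E(t)\leq C\omega(\sqrt t)+C\mathfrak mt^{-1/2}$. Summing \eqref{rec}, with all suprema restricted to $t<T'$, gives
\begin{equation}\label{sum}
\sum_{T_1\leq2^j<T'}z_j\leq C(T_1)\delta_T+C\mathfrak mT_1^{-1/2},
\end{equation}
where the last constant does not depend on $T_1$.

Let $T_1\leq t<T'$. On $B_{\sqrt{T_1}}$ we have $|h(t)|\leq|h(T_1)|+\int_{T_1}^tZ(s)\,ds/s$, and we use \eqref{sum}. Outside this set we use \eqref{h-gauss}. The result is
\[
\mathfrak m\leq C(T_1)\delta_T+C\mathfrak mT_1^{-1/2}.
\]
Now fix $T_1$ so large that the last term can be absorbed. Then $\mathfrak m+\sum z_j\leq C\delta_T$, which is less than $\epsilon/2$ if $\delta_1$ is small. By continuity, $T'=T$.
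\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply Proposition \ref{apriori} with $T=\infty$. Since $\sum z_j<\infty$, we have $Z(t)\to0$, and $|\partial_tg|$ is integrable in time, uniformly on compact sets. With \eqref{shi}, it follows that $g(t)\to g_\infty$ in $C^\infty_{loc}$. Hence $\theta(t)$ converges to some $\theta_\infty=(\lambda_\infty,A_\infty)$ with $|\theta_\infty|\leq C\|h_0\|_X$, and $g_\infty=\bg_{\theta_\infty}$.

As $\omega(R)\to0$, letting $t\to\infty$ in \eqref{h-gauss} gives $g_\infty-g_0=O(\rho^{2-n})$. Thus $A_\infty=0$ and $g_\infty=g_{\lambda_\infty}$. Lemma \ref{kernel}(iii) completes the proof.
\end{proof}

\section{Decay in time}\label{sec-decay}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $\nu=\|h_0\|_{L^p\cap L^\infty}$ and $\hat h=g-g_\infty$. By part (i), both $\|\hat h(t)\|_{L^\infty}$ and $|\lambda_\infty|$ are at most $C\min\{\nu,\delta_0\}$. Constants may now depend on $p$ and $q$.

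\smallskip
\emph{Step 1: a Gaussian bound.} Since $g_\infty-g_0=O'(\rho^{-n})$, equation \eqref{Phi} gives
\[
|(\partial_t-D_t)\hat h|\leq C|\nabla\hat h|^2+C\rho^{-n-1}(|\hat h|+|\nabla\hat h|).
\]
The initial value $\hat h(0)$ contains the tail $-\eta w_{\lambda_\infty}$ of Lemma \ref{kernel}(iii), which need not be integrable. We remove it as follows; this matters only for $p=1$.

Each component of $w_{\lambda_\infty}$ is a constant linear combination of second derivatives of $|x|^{2-n}$. In these expressions, replace $|x|^{2-n}$ by the Euclidean caloric function
\[
c_n\int_{1+t}^\infty\tau^{-n/2}e^{-|x|^2/4\tau}\,d\tau,
\]
with $c_n$ chosen so that it is asymptotic to $|x|^{2-n}$. Multiply the result by $\eta$ and call it $\psi(t)$. Then
\[
|\nabla^j\psi|\leq C|\lambda_\infty|(\rho+\sqrt t)^{-n-j}\quad(j\leq2),\qquad g_\infty-g_0-\psi(0)=O(\nu\rho^{-n-1/2}).
\]
So $w=\hat h+\psi$ satisfies $\|w(0)\|_{L^p\cap L^\infty}\leq C\nu$. On the end, $g-g_e=\hat h+O'(\rho^{1-n})$. It follows that $w$ satisfies the hypothesis of Lemma \ref{gauss} with
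\[
m(t)=C\|\hat h(t)\|_{C^1}+C\nu(1+t)^{-n/2}.
\]
Consequently,
\begin{equation}\label{hat}
|\hat h(t)|\leq|\psi(t)|+C\HH_t|w(0)|+C\int_0^tm(s)\,\HH_{t-s}\rho^{-n-1}\,ds .
\end{equation}

\emph{Step 2: the case $q=\infty$.} Suppose that $\|\hat h(t)\|_{L^\infty}\leq C\nu(1+t)^{-a}$ for some $a\in[0,\frac n{2p}]$. This holds for $a=0$. We show that it then holds with $a$ replaced by $b=\min\{\frac n{2p},a+\frac12\}$.

Interior estimates and \eqref{shi} give $m(t)\leq C\nu(1+t)^{-a}(1+t^{-1/2})$. Split the integral in \eqref{hat} at $t/2$ and use \eqref{H}. For $t\geq1$,
\begin{equation}\label{boot}
|\hat h(t)|\leq C\nu\Big(t^{-\frac n{2p}}+t^{-a}\rho^{2-n}+t^{-\frac n2}\int_0^t(1+s)^{-a}ds\Big)\leq C\nu t^{-b}\Big(1+\frac{\sqrt t}\rho\Big).
\end{equation}
With $\hat g=g_\infty$, this gives $E(t)\leq C\nu t^{-b}$. Since $b\leq n/2$, the recursion \eqref{rec} yields $Z(t)\leq C\nu t^{-b}$. Therefore
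\[
|\hat h(t)|\leq\int_t^\infty Z(s)\frac{ds}s\leq C\nu t^{-b}\quad\text{on }B_{\sqrt t}
\]
for $t\geq T_0$. Outside $B_{\sqrt t}$ the same bound is contained in \eqref{boot}. After finitely many steps we reach $a=\frac n{2p}$. By interior estimates we obtain, for all $j$ and $t\geq T_0$,
\begin{equation}\label{rate}
Z(t)+\|\hat h(t)\|_{C^j}\leq C_j\,\nu\,t^{-\frac n{2p}}.
\end{equation}

\emph{Step 3: general $q$.} Let $\sigma=\frac n2(\frac1p-\frac1q)$ and take the $L^q$ norm of \eqref{hat}. As $q>1$, the first two terms are at most $C\nu(1+t)^{-\sigma}$. The third is at most
\[
C\nu\int_0^t(1+t-s)^{-\frac n2(1-\frac1q)}(1+s)^{-\frac n{2p}}(1+s^{-1/2})\,ds .
\]
The exponents $\frac n2(1-\frac1q)$ and $\frac n{2p}$ are both at least $\sigma$, and their sum is $\sigma+\frac n2>\sigma+1$. Splitting at $t/2$ shows that the integral is at most $C(1+t)^{-\sigma}$.

\smallskip
\emph{Step 4: the Ricci flow.} Write $V=V(g(t))$ and $R=\sqrt t$. The contracted Bianchi identity and \eqref{flow} give
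\[
(\Delta_g+\Ric(g))V=\dv_gu-\tfrac12d\tr_gu .
\]
On $B_{R/2}$, the right hand side is $O'(Z_*R^{-2}\rho^{-1})$ and $V=V(g)-V(\bg_\theta)=O'(Z_*/R)$, by \eqref{in1}.

Fix $\gamma\in(0,1)$ with $\gamma>1-n/p$. A $g_\infty$-harmonic vector field in $C^2_\gamma$ tends to a $\Gamma$-invariant vector at infinity, as in Lemma \ref{kernel}(ii). It vanishes by \eqref{novector} and the maximum principle. So $\Delta_{g_\infty}$ is injective on vector fields in $C^2_\gamma$, and it has closed range by (A1). By \eqref{rate} and (A3), the coefficients of $\Delta_g+\Ric(g)$ on $B_R$ approach those of $\Delta_{g_\infty}$ in the scale invariant norms as $t\to\infty$. The proof of Lemma \ref{elliptic}(i) then gives $\|V\|_{2,\gamma;R/4}\leq CZ_*R^{-1-\gamma}$ for large $t$. As $2\Ric(g)=\Li_Vg-u$,
\[
|\Ric(g(t))|\leq Ct^{-\frac{1+\gamma}2-\frac n{2p}}\quad\text{on }B_{R/4}.
\]
Outside $B_{R/4}$, interior estimates for $\hat h$ at scale $R$ give $|\Ric(g(t))|\leq Ct^{-1-n/2p}$. Thus $\|\Ric(g(t))\|_{L^\infty}\leq Ct^{-a}$ for some $a>1$. By interpolation with \eqref{shi}, each $\|\nabla^j\Ric(g(t))\|_{L^\infty}$ is integrable on $[1,\infty)$.

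Let $\varphi_t$ be the flow of $-V$ with $\varphi_1=\Id$. It follows that the Ricci flow $\tilde g(t)=\varphi_t^*g(t)$ converges, uniformly with all derivatives, to a complete metric $\tilde g_\infty$. This metric is not flat, since $g_\infty$ is not. If $x$ is a point where its curvature is nonzero, then $\varphi_t(x)$ stays in a compact set. By the Arzel\`a-Ascoli theorem, a subsequence of $\varphi_t$ converges to an isometry from $\tilde g_\infty$ to $g_\infty$.
\end{proof}

\begin{rk}
The exponent $n/2p$ cannot be improved. Let $h_0$ be a smooth bump of height $\delta R^{-n/p}$ and radius $R$, centered at a point $x$ with $\rho(x)\gg R$. Then $\|h_0\|_{L^p\cap L^\infty}\leq C\delta$ and $\|h_0\|_X\leq C\delta R^{-n/p}$. Local estimates give $|h(x,cR^2)|\geq\frac12\delta R^{-n/p}$ for a small fixed $c>0$, whereas $|g_\infty-g_0|(x)\leq C\rho(x)^{-n}$.
\end{rk}

\section{Optimality}\label{sec-sharp}

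\subsection{The limit to first order}

Since $e_i=O(\rho^{-n})$, the projection $\Pi$ is bounded with respect to $\|\cdot\|_X$. It turns out to be the derivative of the map $h_0\mapsto g_\infty$ at the origin.

\begin{prop}\label{limit}
The limit $g_\infty=g_{\lambda_\infty}$ satisfies $\lambda_\infty=\Pi h_0+o(\|h_0\|_X)$ as $\|h_0\|_X\to0$.
\end{prop}

\begin{proof}
Put $\delta=\|h_0\|_X$, $e=e_i$ and $e^\theta=e_i^\theta$. Since $\Pi(g_\lambda-g_0)=\lambda+O(|\lambda|^2)$, it suffices to show that $(g_\infty-g_0,e)=(h_0,e)+o(\delta)$. We have $\partial_th=Lh+N_0(h)$, so we must estimate the time integral of $(N_0(h),e)$.

\smallskip
\emph{Step 1: the outer region.} Fix $C_2>0$, and for $R\geq1$ let $S_R=\{R/2\leq\rho\leq4R\}$. If $0<t\leq4C_2R^2$, the integral of the kernel of $\HH_t$ over $x\in S_R$ is at most $C(R/(R+\rho(x')))^{n+1}$. So \eqref{h-gauss} gives
\begin{equation}\label{shell}
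\int_{S_R}|h(t)|\,d\mu\leq CR^n\big(\omega(R)+\delta R^{-2}\big),\qquad0\leq t\leq4C_2R^2 .
\end{equation}
By \eqref{h-eq}, $(\partial_t-D_t)|h|^2\leq-\frac12|\nabla h|^2+C\rho^{-2}|h|^2$. Test this inequality with the square of a cutoff function supported in $S_R$, and use $|h|\leq C\delta$ and \eqref{shell}. We get
\[
\int_0^{4C_2R^2}\!\!\int_{\{R\leq\rho\leq2R\}}\big(|\nabla h|^2+\rho^{-2}|h|^2\big)\,d\mu\,dt\leq C\delta R^n\big(\omega(R)+\delta R^{-2}\big).
\]
Summation over dyadic $R$ yields
\begin{equation}\label{energy}
\iint_{\{t\leq C_2\rho^2\}}\rho^{-n}\big(|\nabla h|^2+\rho^{-2}|h|^2\big)\,d\mu\,dt\leq C\delta^2 .
\end{equation}
By \eqref{Phi}, $N_0(h)=\nabla_a((g^{ab}-g_0^{ab})\nabla_bh)+O(|\nabla h|^2+\rho^{-2}|h|^2)$. Hence, for a compactly supported tensor $w=O'(\rho^{-n})$,
\begin{equation}\label{test}
|(N_0(h),w)|\leq C\int_{\supp w}\rho^{-n}\big(|\nabla h|^2+\rho^{-2}|h|^2\big)\,d\mu .
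\end{equation}

\emph{Step 2: the inner region.} Let $t\geq T_0$, $R=\sqrt t$ and $r=R/16$. Write $h=k+\bar h$ with $\bar h=\bg_\theta-g_0$. Then
\begin{align*}
(N_0(h),\chi_re)={}&(u,\chi_r(e-e^\theta))+\big[(u,\chi_re^\theta)-(k,L_\theta^*(\chi_re^\theta))\big]\\
&+\big(k,L_\theta^*(\chi_re^\theta)-L(\chi_re)\big)-(L\bar h,\chi_re).
\end{align*}
Below, $o(1)$ refers to $\delta\to0$ and is uniform in $t$. The first term is $o(1)Z_*/t$, by Lemma \ref{kernel}(iv), Lemma \ref{cancel} and \eqref{in3}. The second is $O(Z_*^2/t)$ by \eqref{in3}. In the third, $k$ is paired with a tensor of size $o(1)r^{-n-2}$ supported in $\{r\leq\rho\leq2r\}$, so this term is $o(1)Z_*/t$.

For the fourth term, note that $L\bar h=-N_0(\bar h)=O(\delta^2\rho^{-7/2})$. Moreover $(L\bar h,e)=\lim_{r'\to\infty}(\bar h,L(\chi_{r'}e))=0$. So this term equals $(L\bar h,(1-\chi_r)e)=O(\delta^2t^{-7/4})$. By Proposition \ref{apriori},
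\begin{equation}\label{innersum}
\int_{T_0}^\infty|(N_0(h),\chi_re)|\,dt=o(\delta).
\end{equation}

\emph{Step 3: conclusion.} Fix $t_1>T_0$ and let $r'>\sqrt{t_1}$. Then
\[
\frac d{dt}(h,\chi_{r'}e)=O(r'^{-2})+(N_0(h),\chi_{r'}e).
\]
For $t\leq T_0$ we apply \eqref{test} with $w=\chi_{r'}e$. For $t\geq T_0$ we apply it with $w=(\chi_{r'}-\chi_r)e$. In both cases the support lies in $\{t\leq C_2\rho^2\}$ for a fixed $C_2$. Integrate over $[0,t_1]$, use \eqref{energy} and \eqref{innersum}, and let $r'\to\infty$, which \eqref{shell} allows. This gives $(h(t_1),e)=(h_0,e)+o(\delta)$, uniformly in $t_1$.

It remains to check that $(g(t)-g_\infty,e)\to0$ as $t\to\infty$. We have $(g(t)-g_\infty,(1-\chi_r)e)\to0$ by \eqref{shell} and $g_\infty-g_0=O(\rho^{-n})$. Writing $g-g_\infty=k+(\bg_\theta-\bg_{\theta_\infty})$ and using Lemma \ref{cancel}, we also get
\[
|(g(t)-g_\infty,\chi_re)|\leq CZ(t)+C|\theta(t)-\theta_\infty|\longrightarrow0 .\qedhere
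\]
\end{proof}

\subsection{The scaling direction}

We now need an element of the kernel that decays no faster than $\rho^{-n}$. We use the infinitesimal scaling deformation, which was studied in dimension $4$ by Biquard and Hein \cite{BH}. By (A1) there is a function $f=\eta|x|^2+O'(\rho^{-1/2})$ with $\Delta f=2n$. Put
\[
e_*=\nabla^2f-2g_0=\tfrac12\Li_{\nabla f}g_0-2g_0 .
\]
Then $Le_*=\nabla^2\Delta f=0$ and $e_*=O(\rho^{-5/2})$. So $e_*\in\ker_{L^2}L$ by Lemma \ref{kernel}(i). By diffeomorphism invariance and scaling,
\begin{equation}\label{Rm}
\frac d{ds}\Big|_{s=0}|\Rm(g_0+se_*)|^2_{g_0+se_*}=4|\Rm|^2+\tfrac12\langle\nabla f,\nabla|\Rm|^2\rangle .
\end{equation}
The right hand side is positive at a maximum point of $|\Rm|$. In particular $e_*\neq0$.

\begin{lemma}\label{lower}
There is $c>0$ such that $|e_*|\geq c\rho^{-n}$ outside a compact set.
\end{lemma}

\begin{proof}
Let $U=|\nabla f|^2-4f$. Then $\nabla U=2e_*(\nabla f)=O'(\rho^{1-n})$. Since $e_*$ is traceless and divergence free, $\Delta U=2|e_*|^2$. Thus $\Delta_eU=O'(\rho^{1-2n})$ on the end, and (A2) gives
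\[
U=a_0+a_1|x|^{2-n}+O'(\rho^{3/2-n}).
\]
The flux of $\nabla U$ through large spheres tends to $2\|e_*\|_{L^2}^2>0$, so $a_1\neq0$. Hence $\rho|e_*|\geq c|\nabla U|\geq c\rho^{1-n}$ near infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $s>0$ be a small constant, depending only on $g_0$.

(i) As $\phi$ is bounded, $\int\min\{\phi,s\}\rho^{-n}d\mu=\infty$. So there is $\phi'\in C_0^\infty$, supported where Lemma \ref{lower} applies, with
\[
0\leq\phi'\leq\min\{\phi,s\},\qquad\int_M\phi'\rho^{-n}d\mu=s .
\]
Take $h_0=\phi'e_*/|e_*|$. Then $|h_0|\leq\phi$, $\|h_0\|_X\leq2s$ and $(h_0,e_*)\geq cs$. If $s$ is small enough, Theorem \ref{main} applies and Proposition \ref{limit} gives $|\lambda_\infty|\geq c's$. Hence $\|g_\infty-g_0\|_{L^\infty}\geq c''s$, with $c''>0$ independent of $\phi$.

(ii) Fix $b\in C_0^\infty((1,2))$ with $\int b=1$, and put
\[
h_\ell=\Psi_\ell(f)\,df\otimes df,\qquad\Psi_\ell(a)=\frac s{\ell a}\,b\Big(\frac{\log a}\ell\Big)\ \text{ for }a>0,
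\]
with $\Psi_\ell=0$ otherwise. For large $\ell$ we have $\rho^j|\nabla^jh_\ell|\leq C_j/\ell$, and $\|h_\ell\|_X\leq Cs$ with $C$ independent of $\ell$.

Let $e\in\ker_{L^2}L$. It is traceless and divergence free, so $\dv(e(\nabla f))=\langle e,e_*\rangle$. The coarea formula and the divergence theorem give
\[
(h_\ell,e)=\int_0^\infty\Psi_\ell(a)\int_{\{f\leq a\}}\langle e,e_*\rangle\,d\mu\,da\longrightarrow s\,(e,e_*)\qquad(\ell\to\infty).
\]
Thus $\Pi h_\ell\to se_*$. By Proposition \ref{limit}, the limit of the flow is $g_\infty=g_0+se_*+o(s)$ in $C^2$, provided that $\ell$ is large in terms of $s$. Evaluate \eqref{Rm} at a maximum point of $|\Rm|$. For a fixed small $s$ and all large $\ell$, we obtain
\[
\sup_M|\Rm(g_\infty)|^2\geq(1+3s)\sup_M|\Rm(g_0)|^2 .
\]
Finally, $h_\ell$ is supported in $\{\rho\leq2e^\ell\}$, so $\|h_\ell\|_{L^2\cap L^\infty}\leq Ce^{n\ell/2}$. By \eqref{rate} with $p=2$, we have $\|g(t)-g_\infty\|_{C^2}\leq Ce^{-n\ell/4}$ for $t\geq e^{3\ell}$. The claim follows, with $c=s$, once $\ell$ is large.
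\end{proof}

\end{document}
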